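\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PG}{\operatorname{PG}}
\allowdisplaybreaks[4]

\begin{document}
\begin{frontmatter}
\title{A deformed weighted inequality for matroid flats and the lines--planes--solids inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
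We deform the weighted inequality of Dong, Liu, and Mao by subtracting boundary
divisors from the class that defines their surface.
As applications, we prove the strongest form of Mason's log-concavity conjecture
for flats at index three for all binary matroids, and hence for all graphs, and for
all real point sets with no three points collinear.
In both cases we determine when equality holds.
For arbitrary matroids the inequality at index three remains open.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Let $M$ be a matroid of rank $r$ on a finite set $E$, with rank function $\rk_M$.
A \emph{flat} is a subset of $E$ that is maximal among the subsets of its rank.
We denote the set of flats of rank $i$ by $\F_i(M)$. The numbers
\[
W_i(M)=|\F_i(M)|,\qquad 0\le i\le r,
\]
are the \emph{Whitney numbers of the second kind}.
Flats of ranks $1,2,3,4$ are \emph{points}, \emph{lines}, \emph{planes}, and
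\emph{solids}. Undefined terms are as in~\cite{Oxley11}.

Rota~\cite{Rota71} predicted that the numbers $W_i(M)$ are unimodal, and
Mason~\cite{Mason72} predicted that they are log-concave. With $n=W_1(M)$, the strongest
of Mason's three inequalities reads
\begin{equation}\label{eq:mason}
W_i(M)^2\ge\frac{(i+1)(n-i+1)}{i(n-i)}\,W_{i-1}(M)\,W_{i+1}(M).
\end{equation}
Larson~\cite{Larson26} found a graphic matroid for which log-concavity fails, and Divoux,
Larson, Lowen, and Wang~\cite{DLLW26} disproved unimodality. These failures occur at
large indices: the smallest example in~\cite{DLLW26} is a graph with
$W_{73}^2<W_{72}W_{74}$.

At small indices the known results are positive. The case $i=1$ of~\eqref{eq:mason} is
elementary. The case $i=2$ is the points--lines--planes conjecture. It was proved for
graphs by Stonesifer~\cite{Stonesifer75}, for matroids with at most four points on a line,
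including binary matroids, by Seymour~\cite{Seymour82}, and for all matroids by Dong, Liu,
and Mao~\cite{DLM26}. The first undecided case is therefore the following
\emph{lines--planes--solids inequality}.

\begin{conj}[Mason]\label{conj:lps}
Let $M$ be a matroid of rank at least $4$. Then
\begin{equation}\label{eq:lps}
W_3(M)^2\ge\frac{4\,(W_1(M)-2)}{3\,(W_1(M)-3)}\,W_2(M)\,W_4(M).
\end{equation}
\end{conj}

Only a few families, such as paving matroids, complete graphs, and projective geometries,
are known to have log-concave Whitney numbers; see~\cite[Section~2]{Larson26}.
For real and complex point sets, Lund~\cite{Lund18} determined the $W_i$ up to constant
factors. As far as we know, even the weaker inequality $W_3^2\ge W_2W_4$ was open for graphs.

We prove Conjecture~\ref{conj:lps} for two classes of matroids, starting from one
inequality that is valid for all of them. Some notation is needed. If $M$ is loopless
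and $\mu$ is the M\"obius function of its lattice of flats, put
$w_i(M)=\sum_{F\in\F_i(M)}|\mu(\varnothing,F)|$. The unsigned coefficients $\nu_i(M)$ of the
reduced characteristic polynomial are determined by
\begin{equation}\label{eq:nu}
\nu_0(M)=1,\qquad w_i(M)=\nu_i(M)+\nu_{i-1}(M).
\end{equation}
They are positive for $0\le i\le r-1$, and $\nu_r(M)=0$.

Now let $M$ be simple, and fix $0<\lambda\le 4/5$. For a flat $G$ of rank at least $3$,
let $\T(G)$ be the set of three-point lines in $G$, and put
\[
\tau(G)=|\T(G)|,\qquad \omega(G)=\nu_2(M|G)-\lambda\,\tau(G).
\]
The de Bruijn--Erd\H{o}s inequality $W_2\ge W_1$~\cite{dBE48} gives
\[
\nu_2(M|G)=\sum_{L\in\F_2(M|G)}(|L|-1)-|G|+1\ge\tau(G)+1,
\]
so $\omega(G)>0$. For a line $L\subseteq G$, let $k(L,G)$ be the number of planes $F$ with
$L\subseteq F\subseteq G$. Given real weights $a_F$ on the planes and $b_L$ on the
three-point lines, define, for every flat $G$ of rank at least $4$,
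\begin{align*}
S(G)&=\sum_{F\in\F_3(M|G)}a_F+\sum_{L\in\T(G)}\bigl(k(L,G)-1\bigr)\,b_L,\\
P(G)&=\sum_{F\in\F_3(M|G)}\frac{a_F^2}{\omega(F)}
+\frac1\lambda\sum_{L\in\T(G)}\bigl(k(L,G)-1\bigr)\,b_L^2,\\
\Phi(G)&=\frac{S(G)^2}{\omega(G)}-P(G).
\end{align*}
The common source of our results is the superadditivity of $\Phi$.

\begin{theorem}\label{thm:weighted}
Let $M$ be a simple matroid of rank at least $5$ on $E$, and let $0<\lambda\le4/5$.
For all real weights $a_F$ and $b_L$,
\begin{equation}\label{eq:weighted}
\sum_{H\in\F_4(M)}\Phi(H)\le\Phi(E).
\end{equation}
\end{theorem}

The choice $\lambda=4/5$, $b_L=3/20$, and $a_F=1-3\tau(F)/20$ leads to the next theorem.

\begin{theorem}\label{thm:binary}
Conjecture~\ref{conj:lps} holds for binary matroids, and in particular for graphic,
cographic, and regular matroids. Equality holds if and only if every solid contains
exactly four points.
\end{theorem}

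Without three-point lines the same choice is $a_F=1$. Together with Melchior's
inequality, it gives the following result.

\begin{theorem}\label{thm:real}
Conjecture~\ref{conj:lps} holds for matroids that are representable over $\R$ and have no
three collinear points. Equality holds if and only if every solid contains exactly four
points.
\end{theorem}

We do not prove Conjecture~\ref{conj:lps} for all matroids. Remark~\ref{rem:general} shows
where our argument stops.

The method is that of Dong, Liu, and Mao~\cite{DLM26}. They apply the Hodge index theorem
to the boundary curves on a surface cut out by powers of the reciprocal hyperplane class
$\beta$, eliminate the exceptional curves by a numerical pullback, and estimate the
resulting terms flat by flat. For $b_L=0$ and $\lambda\to0$, inequality~\eqref{eq:weighted}
is the case $i=3$ of their weighted inequality~\cite[Theorem~1.4]{DLM26}. That limit does
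not suffice even for graphs. With $a_F=1$, the solid $M(K_4-e)\oplus U_{1,1}$ contributes
only $7/8$, whereas the argument requires $4/3$. Our new step is to replace their surface
$\beta^2$ by
\[
\beta\Bigl(\beta-\frac\lambda2\sum_{L\in\T(E)}x_L\Bigr).
\]
The second factor need not be nef, so the Hodge--Riemann relations cannot be quoted for
it. It is, however, nonnegative on the boundary curves of the threefold cut out by the
first factor, and this turns out to be enough. The new surface also carries a curve for
each three-point line, which accounts for the weights $b_L$.

In Section~\ref{sec:weighted} we establish the Hodge index theorem for the deformed surface
and deduce Theorem~\ref{thm:weighted}. Theorems~\ref{thm:binary} and~\ref{thm:real} are
proved in Section~\ref{sec:app}.

\section{The deformed surface and the weighted inequality}\label{sec:weighted}

\subsection{The Chow ring and the Hodge--Riemann relations}

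Let $K$ be a loopless matroid of rank $s$ on a set $X$. Its real \emph{Chow ring} $A^*(K)$
has a generator $x_G$ of degree one for each nonempty proper flat $G$. The relations are
$x_Gx_{G'}=0$ for incomparable flats, and $\sum_{G\ni e}x_G=\sum_{G\ni f}x_G$ for $e,f\in X$.
The ring vanishes above degree $s-1$, and the linear map $\deg_K:A^{s-1}(K)\to\R$ takes the
value $1$ on the product over any complete flag. The classes
$\alpha_K=\sum_{G\ni e}x_G$ and $\beta_K=\sum_{G\not\ni e}x_G$ are independent of $e$.
Averaging over $e$ gives
\begin{equation}\label{eq:average}
\alpha_K=\sum_G\frac{|G|}{|X|}\,x_G,\qquad
\beta_K=\sum_G\Bigl(1-\frac{|G|}{|X|}\Bigr)x_G .
\end{equation}
We need three known facts.

\begin{proposition}[{\cite{AHK18}}]\label{prop:degree}
For $0\le i\le s-1$, we have $\deg_K(\alpha_K^{s-1-i}\beta_K^i)=\nu_i(K)$.
\end{proposition}

\begin{proposition}[{\cite[Propositions~2.24 and~2.25]{BHMPW22}}]\label{prop:pullback}
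For every nonempty proper flat $G$, there is a graded algebra homomorphism
$\varphi_G:A^*(K)\to A^*(K|G)\otimes A^*(K/G)$ with
\[
\varphi_G(x_{G'})=
\begin{cases}
x_{G'}\otimes1,&G'\subsetneq G,\\
1\otimes x_{G'\setminus G},&G'\supsetneq G,\\
-\alpha_{K|G}\otimes1-1\otimes\beta_{K/G},&G'=G,\\
0,&\text{otherwise}.
\end{cases}
\]
It satisfies $\varphi_G(\alpha_K)=1\otimes\alpha_{K/G}$,
$\varphi_G(\beta_K)=\beta_{K|G}\otimes1$, and
\[
\deg_K(z\,x_G)=(\deg_{K|G}\otimes\deg_{K/G})(\varphi_G(z))
\qquad\text{for }z\in A^{s-2}(K).
\]
\end{proposition}

\begin{proposition}[{\cite{AHK18}; see \cite[Corollary~3.6]{DLM26}}]\label{prop:hodge}
If $s\ge3$, then the form $(u,v)\mapsto\deg_K(\beta_K^{s-3}uv)$ on $A^1(K)$ has exactly one
positive eigenvalue.
\end{proposition}

We also use an elementary fact. If a symmetric bilinear form $B$ has at most one positive
eigenvalue and $B(w,w)>0$, then
\begin{equation}\label{eq:reverse}
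B(w,u)^2\ge B(w,w)\,B(u,u)\qquad\text{for all }u.
\end{equation}

\subsection{Boundary classes and intersection numbers}

For the rest of this section, $M$ is simple of rank at least $5$ with $n$ elements, and $N$
is its truncation to rank $5$. The two matroids have the same flats of rank at most $4$,
and $\nu_2(N)=\nu_2(M)$. The letters $L$, $F$, and $H$ always denote a line, a plane, and a
solid, and $c(F)$ is the number of solids containing $F$. Write $\alpha=\alpha_N$ and
$\beta=\beta_N$, and consider the symmetric trilinear form
\[
T(u,v,w)=\deg_N(\beta uvw),\qquad u,v,w\in A^1(N).
\]
For $u=\sum_Gu_Gx_G$, put
\begin{align*}
u^L&=\sum_{G\supsetneq L}u_Gx_{G\setminus L}-u_L\beta_{N/L}\in A^1(N/L),&
u^H&=\sum_{G\subsetneq H}u_Gx_G-u_H\alpha_{N|H}\in A^1(N|H),\\
\sigma_F(u)&=\sum_{L\subset F}(|L|-1)u_L-(|F|-1)u_F,&
\delta_F(u)&=\sum_{H\supset F}u_H-(c(F)-1)u_F .
\end{align*}

\begin{lemma}\label{lem:links}
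For all $u,v\in A^1(N)$, the following hold.
\begin{enumerate}
\item $T(u,v,x_p)=0$ for every point $p$.
\item $T(u,v,x_L)=(|L|-1)\deg_{N/L}(u^Lv^L)$.
\item $T(u,v,x_F)=\sigma_F(u)\delta_F(v)+\sigma_F(v)\delta_F(u)$.
\item $T(u,v,x_H)=\deg_{N|H}(\beta_{N|H}\,u^Hv^H)$.
\end{enumerate}
In particular, each form $T(\cdot,\cdot,x_G)$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:pullback} with $z=\beta uv$. Part (i) holds because
$\beta_{N|p}=0$. The ring $A^*(N|L)$ vanishes in degree two and
$\deg(\beta_{N|L})=|L|-1$, which gives (ii). Part (iv) follows from $A^*(N/H)=\R$.

For (iii), write $\varphi_F(u)=u'\otimes1+1\otimes u''$. As $N|F$ has rank $3$ and $N/F$ has
rank $2$, only the two cross terms of $\varphi_F(\beta uv)$ survive. In $A^*(N|F)$, the
products of $\beta_{N|F}$ with $x_p$, $x_L$, and $\alpha_{N|F}$ have degrees $0$, $|L|-1$,
and $|F|-1$. Hence $\deg(\beta_{N|F}u')=\sigma_F(u)$. Since
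$\deg(\beta_{N/F})=c(F)-1$, we also have $\deg(u'')=\delta_F(u)$.

The last assertion is clear in cases (i) and (iii). In cases (ii) and (iv) it follows from
Proposition~\ref{prop:hodge} for $N/L$ and $N|H$.
\end{proof}

In the Chow ring of the rank-three matroid $N/L$, Propositions~\ref{prop:degree}
and~\ref{prop:pullback} give
\begin{equation}\label{eq:rankthree}
\begin{gathered}
\deg(x_{H\setminus L}^2)=-1,\qquad
\deg(\beta_{N/L}\,x_{F\setminus L})=0,\qquad
\deg(\beta_{N/L}\,x_{H\setminus L})=k(L,H)-1,\\
\deg(\alpha_{N/L}\beta_{N/L})=k(L,E)-1,\qquad
\deg(\beta_{N/L}^2)=\sum_{H\supset L}\bigl(k(L,H)-1\bigr)-\bigl(k(L,E)-1\bigr).
\end{gathered}
\end{equation}
Lemma~\ref{lem:links} therefore yields, for $L\subset F$, for $F\subset H$, and for
$L\subset H$ respectively,
\begin{equation}\label{eq:curves}
\begin{gathered}
T(u,x_L,x_F)=(|L|-1)\,\delta_F(u),\qquad T(u,x_F,x_H)=\sigma_F(u),\\
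T(u,x_L,x_H)=(|L|-1)\Bigl(\sum_{L\subset F\subset H}(u_F-u_L)-(u_H-u_L)\Bigr).
\end{gathered}
\end{equation}

Define
\[
D=\beta-\frac\lambda2\sum_{L\in\T(E)}x_L,\qquad B(u,v)=T(D,u,v).
\]
From $\varphi_G(\beta)=\beta_{N|G}\otimes1$ we obtain
\begin{equation}\label{eq:Dlinks}
\sigma_F(D)=\omega(F),\qquad\delta_F(D)=0,\qquad
D^L=\begin{cases}\frac\lambda2\beta_{N/L},&|L|=3,\\0,&|L|\ne3,\end{cases}\qquad
D^H=\beta_{N|H}-\frac\lambda2\sum_{L\in\T(H)}x_L .
\end{equation}

\begin{proposition}\label{prop:intersection}
Let $L\in\T(E)$. Then
\begin{enumerate}
\item $B(\alpha,\alpha)=\omega(E)$, \ $B(\alpha,x_L)=\lambda(k(L,E)-1)$, \
$B(\alpha,x_F)=\omega(F)$, and $B(\alpha,x_H)=0$;
\item $B(x_L,x_L)=-\lambda\sum_{H\supset L}(k(L,H)-1)+\lambda(k(L,E)-1)$;
\item $B(x_F,x_F)=-(c(F)-1)\,\omega(F)$ and $B(x_H,x_H)=-\omega(H)$;
\item $B(x_L,x_H)=\lambda(k(L,H)-1)$ if $L\subset H$, and $B(x_F,x_H)=\omega(F)$ if
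$F\subset H$;
\item $B(x_L,x_F)=0$ for all $F$, and $B(x_G,x_{G'})=0$ for incomparable flats $G,G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:links} and~\eqref{eq:Dlinks}, for every $v$ we have
\[
B(v,x_L)=\lambda\deg_{N/L}(\beta_{N/L}v^L),\qquad B(v,x_F)=\omega(F)\,\delta_F(v).
\]
Moreover $\alpha^L=\alpha_{N/L}$, $\delta_F(\alpha)=1$, and $\alpha^H=0$.
Together with~\eqref{eq:rankthree}, this gives every entry except $B(\alpha,\alpha)$ and
$B(x_H,x_H)$. For a three-point line, $T(\alpha,\alpha,x_L)=2$. Thus
$B(\alpha,\alpha)=\nu_2(M)-\lambda\tau(E)$ by Proposition~\ref{prop:degree}. In the same way,
$\deg_{N|H}(\alpha_{N|H}\beta_{N|H}x_L)=2$ for $L\in\T(H)$, and so
\[
B(x_H,x_H)=-\deg_{N|H}(\alpha_{N|H}\beta_{N|H}D^H)=-\nu_2(M|H)+\lambda\tau(H).\qedhere
\]
\end{proof}

\subsection{The Hodge index theorem for the deformed surface}

The last paragraph of the next proof is the Bochner argument of Shenfeld and van
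Handel~\cite{SvH19}. Br\"and\'en and Leake~\cite{BL26} and Ross~\cite{Ross23} have proved
general local-to-global theorems of this kind for fans.

\begin{proposition}\label{prop:index}
The form $B$ on $A^1(N)$ has at most one positive eigenvalue.
\end{proposition}

\begin{proof}
Let $\G$ be the set of lines, planes, and solids. By Lemma~\ref{lem:links}(i), the terms
$x_p$ may be dropped from any argument of $T$. Put
\[
A=\sum_G|G|(n-|G|)\,x_G,\qquad D_\varepsilon=D+\varepsilon A=\sum_Gd_Gx_G
\qquad(\varepsilon>0),
\]
where $\beta$ is expanded as in~\eqref{eq:average}. Having at most one positive eigenvalue
is a closed condition, so it is enough to treat the forms $T(D_\varepsilon,\cdot,\cdot)$.
We first check three positivity statements.

\medskip\noindent
\textbf{(a)} \emph{$d_G>0$ for all $G\in\G$.}
Only a three-point line needs attention. If there is one, then $n\ge6$, and
$1-3/n-\lambda/2>0$.

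\medskip\noindent
\textbf{(b)} \emph{$T(D_\varepsilon,x_G,x_{G'})>0$ for distinct comparable $G,G'\in\G$.}
For $D$, the numbers in~\eqref{eq:curves} are $0$, $\omega(F)$, and either
$\lambda(k(L,H)-1)$ or $0$. All are nonnegative. The covers of a flat in an interval
partition the remaining elements, and
$\sum_{L\subset F}|L|(|L|-1)=|F|(|F|-1)$. Hence
\begin{gather*}
\delta_F(A)=(n-|F|)^2-\sum_{H\supset F}(|H|-|F|)^2>0,\qquad
\sigma_F(A)=\sum_{L\subset F}|L|(|L|-1)(|F|-|L|)>0,\\
T(A,x_L,x_H)=(|L|-1)\Bigl((|H|-|L|)^2-\sum_{L\subset F\subset H}(|F|-|L|)^2\Bigr)>0 .
\end{gather*}

\medskip\noindent
\textbf{(c)} \emph{$T(D_\varepsilon,D_\varepsilon,x_G)>0$ for all $G\in\G$.}
For a plane, this number is $2\sigma_F(D_\varepsilon)\delta_F(D_\varepsilon)>0$.
For lines and solids, \eqref{eq:average} and Lemma~\ref{lem:links} give
\begin{align*}
T(u,w,x_L)&=\sum_{G\in\G,\ G\supsetneq L}
\Bigl(u_G-\frac{n-|G|}{n-|L|}\,u_L\Bigr)T(x_G,w,x_L),\\
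T(u,w,x_H)&=\sum_{G\in\G,\ G\subsetneq H}
\Bigl(u_G-\frac{|G|}{|H|}\,u_H\Bigr)T(x_G,w,x_H).
\end{align*}
For $u=A$, the coefficients are $(n-|G|)(|G|-|L|)$ and $|G|(|H|-|G|)$, which are positive.
For $u=D$, those in the first sum are $0$ or $\lambda(n-|G|)/(2(n-|L|))$. Those in the second
are $1-|G|/|H|$, or $1-3/|H|-\lambda/2$ when $G$ is a three-point line. In the last case
$|H|\ge5$, and the coefficient is nonnegative because $\lambda\le4/5$.
Taking $u=w=D_\varepsilon$ and using (b) proves (c).

\medskip
Identify $u\in\R^\G$ with $\sum_{G\in\G}u_Gx_G$. By (a) and (c), the numbers
$\pi_G=T(D_\varepsilon,D_\varepsilon,x_G)/d_G$ are positive. Define
\[
\langle u,v\rangle=\sum_{G\in\G}\pi_Gu_Gv_G,\qquad
(Ju)_G=\frac{T(D_\varepsilon,u,x_G)}{\pi_G}.
\]
Then $\langle u,Jv\rangle=T(D_\varepsilon,u,v)$, so $J$ is self-adjoint. It fixes the positive
vector $(d_G)_{G\in\G}$. By (b), its off-diagonal entries are nonnegative, and they are
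positive on comparable pairs. Every member of $\G$ contains a line, and any two lines lie
in a common member of $\G$, so $J$ is irreducible. The Perron--Frobenius theorem, applied to
$J$ plus a multiple of the identity, shows that $1$ is the largest eigenvalue of $J$ and is
simple. By Lemma~\ref{lem:links}, (c), and~\eqref{eq:reverse},
\[
\langle Ju,Ju\rangle
=\sum_{G\in\G}d_G\frac{T(D_\varepsilon,u,x_G)^2}{T(D_\varepsilon,D_\varepsilon,x_G)}
\ge\sum_{G\in\G}d_G\,T(u,u,x_G)=\langle u,Ju\rangle .
\]
Every eigenvalue $t$ of $J$ thus satisfies $t^2\ge t$. The eigenvalues other than $1$ are
smaller than $1$, and hence nonpositive.
\end{proof}

\subsection{Proof of the weighted inequality}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Put
\[
v=\sum_{L\in\T(E)}\frac{b_L}{\lambda}\,x_L+\sum_F\frac{a_F}{\omega(F)}\,x_F .
\]
Proposition~\ref{prop:intersection} gives
\[
B(\alpha,v)=S(E),\qquad B(v,x_H)=S(H),\qquad B(v,v)=P(E)-\sum_HP(H).
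\]
As in~\cite{DLM26}, we pass to the numerical pullback, which is the class orthogonal to all
$x_H$ given by
\[
v^\#=v+\sum_H\frac{S(H)}{\omega(H)}\,x_H .
\]
It satisfies
\[
B(\alpha,v^\#)=S(E),\qquad
B(v^\#,v^\#)=B(v,v)+\sum_H\frac{S(H)^2}{\omega(H)}=P(E)+\sum_H\Phi(H).
\]
Since $B(\alpha,\alpha)=\omega(E)>0$, Proposition~\ref{prop:index} and~\eqref{eq:reverse}
give $B(v^\#,v^\#)\le S(E)^2/\omega(E)$. This is~\eqref{eq:weighted}.
\end{proof}

\section{Applications}\label{sec:app}

Simplification preserves the lattice of flats and the hypotheses of
Theorems~\ref{thm:binary} and~\ref{thm:real}. We therefore take $M$ to be simple, with
$n=W_1(M)$ elements. From now on
\begin{equation}\label{eq:choice}
\lambda=\frac45,\qquad b_L=\frac3{20},\qquad a_F=1-\frac3{20}\,\tau(F).
\end{equation}
Double counting gives $\sum_{F\subseteq G}\tau(F)=\sum_{L\in\T(G)}k(L,G)$. Hence
\begin{equation}\label{eq:SP}
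S(G)=W_3(M|G)-\frac3{20}\,\tau(G),\qquad
P(G)=\sum_{F\subseteq G}\Bigl(\frac{a_F^2}{\omega(F)}+\frac9{320}\,\tau(F)\Bigr)
-\frac9{320}\,\tau(G).
\end{equation}
In particular, $\Phi(G)$ depends only on $M|G$, and we also write $\Phi(Q)$ for a simple
matroid $Q$ of rank $4$. If all lines in $G$ have at most three points, then
\begin{equation}\label{eq:counts}
\begin{gathered}
W_2(M|G)=\binom{|G|}2-2\tau(G),\qquad \nu_2(M|G)=\binom{|G|-1}2-\tau(G),\\
\omega(G)=\binom{|G|-1}2-\frac95\,\tau(G).
\end{gathered}
\end{equation}

Up to isomorphism, the Fano plane has ten restrictions. We number them as follows.
\[
\begin{array}{c|cccccccccc}
j&0&1&2&3&4&5&6&7&8&9\\ \hline
\Pi_j&\varnothing&U_{1,1}&U_{2,2}&U_{2,3}&U_{3,3}&U_{2,3}\oplus U_{1,1}&U_{3,4}&M(K_4-e)&M(K_4)&F_7\\
|\Pi_j|&0&1&2&3&3&4&4&5&6&7\\
\tau&0&0&0&1&0&1&0&2&4&7
\end{array}
\]
The binary planes are $\Pi_4,\ldots,\Pi_9$. The complement of $\Pi_j$ in the Fano plane is
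$\Pi_{9-j}$.

\subsection{Reduction to a local inequality}

In the next two lemmas, $M$ is simple of rank at least $5$, and each of its planes is
binary or has no three collinear points. We abbreviate
\[
\tau=\tau(E),\qquad y=n-3,\qquad \Delta=\binom{n-1}3-\nu_3(M).
\]
All decimals in this subsection are exact.

\begin{lemma}\label{lem:nu3}
We have $9\Delta/y\ge(7.96-0.2y)\,\tau$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, $\nu_2(M)+\nu_3(M)=\sum_F\nu_2(M|F)$. Counting independent triples by
the plane they span gives $\binom n3-\tau=\sum_F\bigl(\binom{|F|}3-\tau(F)\bigr)$.
With~\eqref{eq:counts}, these two identities yield the first formula below. The second
counts pairs consisting of a three-point line and a point outside it:
\[
\Delta=\sum_F\binom{|F|-1}3,\qquad y\tau=\sum_F\tau(F)\,(|F|-3).
\]
The claim is clear if $\tau=0$. Otherwise $n\ge6$, so $y\ge3$.
A plane with $\tau(F)>0$ is of type $\Pi_5$, $\Pi_7$, $\Pi_8$, or $\Pi_9$. Its contributions
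to the two sums are $(1,1)$, $(4,4)$, $(10,12)$, and $(20,28)$, respectively.

It follows that $9\Delta/y\ge45\tau/7$, which is enough when $y\ge8$.
If there is no Fano plane, then $9\Delta/y\ge7.5\,\tau$, which is enough when $y\ge3$.
It remains to consider a matroid with a Fano plane and $n\le10$. Then $\tau\ge7$, and
$n\ge9$ because the rank is at least $5$. Two Fano planes would need eleven points, so there
is exactly one. Therefore $\Delta\ge\frac56y\tau-\frac{10}3$, and
\[
\frac{9\Delta}y\ge\Bigl(7.5-\frac{30}{7y}\Bigr)\tau .
\]
The factor exceeds $6.78$ for $y=6$ and $6.88$ for $y=7$. The required values are $6.76$
and $6.56$.
\end{proof}

\begin{lemma}\label{lem:global}
We have
\[
\Phi(E)\le\frac{n-3}{n-2}\cdot\frac{W_3(M)^2}{W_2(M)} .
\]
\end{lemma}

\begin{proof}
Write $S=S(E)$, $\omega=\omega(E)$, $\nu_3=\nu_3(M)$, and $W_i=W_i(M)$. Observe that
\[
\sum_F\omega(F)+\lambda\sum_{L\in\T(E)}\bigl(k(L,E)-1\bigr)
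=w_3(M)-\lambda\tau=\omega+\nu_3 .
\]
The Cauchy--Schwarz inequality, applied to the definitions of $S$ and $P$, now gives
$S^2\le(\omega+\nu_3)P(E)$. Thus
\begin{equation}\label{eq:global1}
\Phi(E)\le\frac{S^2}\omega-\frac{S^2}{\omega+\nu_3}=\frac{S^2}{\omega+\omega^2/\nu_3}.
\end{equation}

Put $C=\binom{n-1}2$ and $V=(n-2)W_2=nC-2(y+1)\tau$. We have $\omega=C-1.8\tau$, and the
number $Z=3\nu_3/y$ equals $C-3\Delta/y$. Using $\omega^2/Z\ge2\omega-Z$ and then
Lemma~\ref{lem:nu3}, we find
\begin{equation}\label{eq:global2}
y\Bigl(\omega+\frac{\omega^2}{\nu_3}\Bigr)\ge(y+6)\,\omega-3Z
=V+(0.2y-8.8)\,\tau+\frac{9\Delta}y\ge V-0.84\,\tau .
\end{equation}

Next we bound $S=W_3-0.15\tau$. A line lies in at least two planes, and a plane contains at
most seven three-point lines, so $S>0$. A line lies in at most $n-2$ planes, and a plane
contains at least three lines, so $W_3\le V/3$. Consequently,
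$0<S/W_3\le1-0.45\,\tau/V$. Also $\tau/V\le1/4$, because $\tau\le W_2$ and $n\ge6$ whenever
$\tau>0$. Hence
\begin{equation}\label{eq:global3}
\frac{VS^2}{W_3^2}\le V-0.9\,\tau+0.2025\,\frac{\tau^2}V\le V-0.84\,\tau .
\end{equation}
Combining \eqref{eq:global1}, \eqref{eq:global2}, and~\eqref{eq:global3} gives
$\Phi(E)\le yW_3^2/V$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $M$ be a simple matroid of rank at least $4$, each of whose planes is binary or has no
three collinear points. Suppose that $\Phi(H)>4/3$ for every solid $H$ with more than four
points. Then~\eqref{eq:lps} holds, with equality if and only if every solid has four points.
\end{proposition}

\begin{proof}
If every solid has four points, then $W_i(M)=\binom ni$ for $i\le4$, and~\eqref{eq:lps} is an
equality. Assume that some solid has more than four points.

If $M$ has rank $4$, then $n\ge5$, $W_4(M)=1$, and $W_3(M)\ge n$ by~\cite{Greene70}.
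Since $n^2-3n-4>0$,
\[
W_3(M)^2\ge n^2>\frac{4(n-2)}{3(n-3)}\binom n2\ge\frac{4(n-2)}{3(n-3)}\,W_2(M).
\]
Now let the rank be at least $5$. A solid with four points has $\Phi=16/3-4=4/3$.
Theorem~\ref{thm:weighted} and Lemma~\ref{lem:global} give
\[
\frac43\,W_4(M)<\sum_H\Phi(H)\le\Phi(E)\le\frac{n-3}{n-2}\cdot\frac{W_3(M)^2}{W_2(M)} .
\]
In both cases~\eqref{eq:lps} is strict.
\end{proof}

\subsection{Binary matroids}

\begin{lemma}\label{lem:binary}
If $Q$ is a simple binary matroid of rank $4$ with more than four elements, then
$\Phi(Q)>4/3$.
\end{lemma}

\begin{proof}
For a subset $Y$ of $\PG(3,2)$, let $n_j(Y)$ be the number of the fifteen planes of
$\PG(3,2)$ that meet $Y$ in a copy of $\Pi_j$. If $Y$ has rank $4$, then
$W_3(Y)=n_4+\cdots+n_9$, and \eqref{eq:SP} and~\eqref{eq:counts} become
\begin{equation}\label{eq:Phibinary}
\Phi(Y)=\frac{\bigl(n_4+\cdots+n_9-\frac3{20}\tau\bigr)^2}{\binom{|Y|-1}2-\frac95\tau}
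-\Bigl(n_4+\frac{121}{192}n_5+\frac13n_6+\frac{25}{96}n_7+\frac{19}{112}n_8
+\frac{19}{96}n_9\Bigr)+\frac9{320}\tau ,
\end{equation}
where $\tau=\tau(Y)$. The data of the complement $\overline Y$ are
\begin{equation}\label{eq:complement}
n_j(\overline Y)=n_{9-j}(Y),\qquad
\tau(\overline Y)=35-\tfrac12|Y|\,(15-|Y|)-\tau(Y).
\end{equation}
The second formula holds because each of the $35$ lines that meets both $Y$ and
$\overline Y$ contains exactly two pairs with one point in each.

Every subset of $\PG(3,2)$ is of the form $Y$ or $\overline Y$ with $|Y|\le7$. By Tutte's
excluded-minor theorem~\cite{Oxley11}, a binary matroid with at most seven elements is
graphic, unless it is $F_7$ or $F_7^*$. So $Y$ is one of these two, or the matroid of a
simple connected graph with at most five vertices and at most seven edges. The $23$
possibilities are listed in Table~\ref{tab:binary}.

The numbers $n_j(Y)$ are obtained by listing cocycles, which for a graph are the edge cuts.
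Indeed, if $Y$ has rank $\rho$, then the complement in $Y$ of each nonempty cocycle is cut
out by $2^{4-\rho}$ planes, and $Y$ itself lies in the remaining $2^{4-\rho}-1$ planes.
The last two columns of the table follow from \eqref{eq:Phibinary}
and~\eqref{eq:complement}. They cover all $36$ simple binary matroids of rank $4$.
The four-element one has $\Phi=4/3$. Among the others, the least value is attained by
$\overline{F_7^*}=F_7\oplus U_{1,1}$, for which
\[
\Phi=\frac{(139/20)^2}{42/5}-\frac{353}{80}=\frac{899}{672}>\frac43 .\qedhere
\]
\end{proof}

\begin{table}[htb]
\centering
\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{l|c|cc|cccccccccc|cc}
$Y$&$|Y|$&$\tau(Y)$&$\tau(\overline Y)$&$n_0$&$n_1$&$n_2$&$n_3$&$n_4$&$n_5$&$n_6$&$n_7$&$n_8$&$n_9$&$\Phi(Y)$&$\Phi(\overline Y)$\\ \hline
\rule{0pt}{11pt}$\varnothing$&0&0&35&15&0&0&0&0&0&0&0&0&0&--&1.410\\
$I_1$&1&0&28&8&7&0&0&0&0&0&0&0&0&--&2.242\\
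$I_2$&2&0&22&4&8&3&0&0&0&0&0&0&0&--&2.873\\
$C_3$&3&1&16&0&12&0&3&0&0&0&0&0&0&--&3.473\\
$I_3$&3&0&17&2&6&6&0&1&0&0&0&0&0&--&3.224\\
$C_3\oplus I_1$&4&1&12&0&6&6&2&0&1&0&0&0&0&--&3.536\\
$C_4$&4&0&13&2&0&12&0&0&0&1&0&0&0&--&3.567\\
$I_4$&4&0&13&1&4&6&0&4&0&0&0&0&0&$4/3$&3.290\\
$K_4-e$&5&2&8&0&2&8&4&0&0&0&1&0&0&--&4.054\\
$C_3\oplus I_2$&5&1&9&0&3&6&1&3&2&0&0&0&0&1.368&3.367\\
$C_4\oplus I_1$&5&0&10&1&1&6&0&6&0&1&0&0&0&1.833&3.250\\
$C_5$&5&0&10&0&5&0&0&10&0&0&0&0&0&6.666&3.255\\
$K_4$&6&4&4&0&0&6&8&0&0&0&0&1&0&--&4.516\\
$(K_4-e)\oplus I_1$&6&2&6&0&1&5&2&4&2&0&1&0&0&1.549&3.486\\
$C_3\oplus C_3$&6&2&6&0&0&9&0&0&6&0&0&0&0&1.351&3.383\\
$K_{2,3}$&6&0&8&1&0&3&0&8&0&3&0&0&0&3.100&2.780\\
$C_5$ with a chord&6&1&7&0&2&3&0&6&3&1&0&0&0&3.636&3.184\\
$F_7$&7&7&0&0&0&0&14&0&0&0&0&0&1&--&4.666\\
$F_7^*$&7&0&7&1&0&0&0&7&0&7&0&0&0&3.733&1.337\\
$K_4\oplus I_1$&7&4&3&0&0&3&4&3&4&0&0&1&0&1.442&3.848\\
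$K_{1,1,3}$&7&3&4&0&1&0&3&8&0&0&3&0&0&2.897&3.318\\
fan of three triangles&7&3&4&0&0&4&1&4&4&0&2&0&0&2.542&3.358\\
$K_4$, one edge subdivided&7&2&5&0&1&2&0&5&4&2&1&0&0&3.616&2.845
\end{tabular}
\caption{The subsets of $\PG(3,2)$ with at most seven points. A graph stands for its cycle
matroid, and $I_j$ is an independent set of size $j$. Decimals are rounded down, and a dash
means that $Y$ has rank less than $4$.}
\label{tab:binary}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
All planes and solids of a binary matroid are binary. Apply Lemma~\ref{lem:binary} and
Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Real point sets with no three points collinear}

We use Melchior's inequality in the following form.

\begin{theorem}[{\cite{Melchior41}}]\label{thm:melchior}
If $K$ is a simple matroid of rank $3$ that is representable over $\R$, then
$\sum_{L\in\F_2(K)}(3-|L|)\ge3$.
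\end{theorem}

\begin{lemma}\label{lem:real}
Let $Q$ be a simple matroid of rank $4$ with $m\ge5$ elements. If $Q$ is representable over
$\R$ and has no three collinear points, then $\Phi(Q)\ge5/3$.
\end{lemma}

\begin{proof}
Put $\nu=\binom{m-1}2$ and $g(s)=2-1/\binom{s-1}2$. Then $g(3)=1$, and $g(s)\ge5/3$ for
$s\ge4$. Since $W_3(Q)^2/\nu\ge2W_3(Q)-\nu$,
\begin{equation}\label{eq:tangent}
\Phi(Q)=\frac{W_3(Q)^2}\nu-\sum_F\frac1{\binom{|F|-1}2}\ge\sum_Fg(|F|)-\nu .
\end{equation}
Let $\kappa$ be the largest size of a plane.

\medskip\noindent
\textbf{Case 1.} $\kappa=3$, or $m\ge2\kappa+1$, or $(\kappa,m)=(4,8)$.
For every point $p$, the contraction $Q/p$ is simple, and its lines are the sets
$F\setminus p$ with $p\in F$. Summing Theorem~\ref{thm:melchior} over $p$ gives
\[
m+\frac13\sum_F|F|\,(|F|-4)\le0 .
\]
Add $1-3/m$ times this quantity to the right side of~\eqref{eq:tangent}, and use
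$\nu=\frac3m\sum_F\binom{|F|}3$. The result is
\[
\Phi(Q)\ge m-3+\sum_Fh(|F|),\qquad
h(s)=g(s)+\frac{s(s-4)}3-\frac{s(s-3)(s+2)}{2m}.
\]
Here $h(3)=0$. For an integer $s\ge4$ with $m\ge2s+1$,
\[
h(s)\ge\frac{s^2-4s+5}3-\frac{s(s-3)(s+2)}{2(2s+1)}
=\frac{s(s-5)(s-6)+10}{6(2s+1)}>0 .
\]
For $m=8$ we have $h(4)=1/6$. Hence $\Phi(Q)\ge m-3\ge2$.

\medskip\noindent
\textbf{Case 2.} $\kappa\ge5$ and $m\le2\kappa$, or $\kappa=4$ and $m\le7$.
Fix a plane $F_0$ with $\kappa$ points, and let $j=m-\kappa\ge1$. For each pair of points of
$F_0$, the other planes through the pair partition the $j$ points outside $F_0$. Different
pairs give different planes. Such a plane with $i$ outside points contributes
$g(i+2)\ge i-\frac12\binom i2$ to~\eqref{eq:tangent}. The pairs in $F_0$ that are coplanar
with two given outside points are pairwise disjoint, so there are at most $\kappa/2$ of
them. Therefore
\[
\sum_Fg(|F|)\ge\frac53+j\binom\kappa2-\frac\kappa4\binom j2 .
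\]
Subtracting $\nu=\binom\kappa2+\kappa(j-1)+\binom{j-1}2$, we obtain
\[
\Phi(Q)\ge\frac53+(j-1)\left(\binom\kappa2-\kappa-\frac{j\kappa}8-\frac{j-2}2\right).
\]
If $\kappa\ge5$, then $j\le\kappa$, and the last factor is at least
$\frac38\kappa^2-2\kappa+1>0$. If $\kappa=4$, it equals $3-j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The hypotheses pass to every solid. Apply Lemma~\ref{lem:real} and
Proposition~\ref{prop:reduction}.
\end{proof}

The same proofs give Conjecture~\ref{conj:lps} for every simple matroid in which each solid
is binary, or is representable over $\R$ with no three collinear points. The matroid itself
need not be representable.

\begin{remark}\label{rem:general}
The local inequality $\Phi(H)\ge4/3$ is false for some solids. An inversive plane of order
$q$ is a paving matroid of rank $4$ with $q^2+1$ points and $q^3+q$ planes of size $q+1$.
Replace one of these planes by all of its three-element subsets. The resulting paving
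matroid has no three-point lines, so $\lambda$ and $b_L$ play no role, and
\[
\Phi=O(q^2)-\binom{q+1}3<0
\]
for large $q$. This does not refute Conjecture~\ref{conj:lps}. It shows that the weights
in~\eqref{eq:choice} cannot prove the general case one solid at a time.
\end{remark}

\section*{Declaration of AI usage}
This manuscript was written by an AI system. No software was used for
Table~\ref{tab:binary}; its entries can be reproduced from the proof of
Lemma~\ref{lem:binary}.

\end{document}
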